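\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n_+}
\newcommand{\p}{\partial}
\newcommand{\B}{B^+_{\delta}}
\newcommand{\Ue}{U_{\epsilon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of Almaraz's existence theorem\\ for conformal scalar-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a compact Riemannian manifold of dimension $6$, $7$ or $8$ whose boundary is umbilic and contains a point where the Weyl tensor is nonzero. Almaraz proved that its Sobolev trace quotient is strictly smaller than that of the ball. We give a short proof of this theorem. In geodesic normal coordinates the standard bubble is already a good enough test function, and only the second-order Taylor coefficients of the metric have to be computed.
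\end{abstract}

\section{Introduction}

The following boundary version of the Yamabe problem goes back to Escobar (\cite{escobar92}).

\medskip\noindent
YAMABE PROBLEM: \emph{Given a compact Riemannian manifold $(M^n,g)$ with boundary, $n\geq 3$, find a metric in the conformal class of $g$ with zero scalar curvature and constant boundary mean curvature.}
\medskip

Write $R_g$ for the scalar curvature, $\eta$ for the inward unit normal and $h_g$ for the mean curvature of $\p M$, normalized to be $1$ for the Euclidean unit ball $B^n$. Put
$$
c_n=\frac{n-2}{4(n-1)},\qquad p=\frac{2(n-1)}{n-2}.
$$
The metric $u^{4/(n-2)}g$ solves the problem when $u>0$ and, for some constant $K$,
\begin{equation}\label{eq:u}
\begin{cases}
\Delta_gu-c_nR_gu=0&\text{in }M,\\
\frac{\p u}{\p\eta}-\frac{n-2}{2}h_gu+Ku^{\frac{n}{n-2}}=0&\text{on }\p M.
\end{cases}
\end{equation}
The associated energy and quotient are
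$$
E(u)=\int_M\left(|\nabla_gu|^2+c_nR_gu^2\right)dv_g+\frac{n-2}{2}\int_{\p M}h_gu^2d\sigma_g,
\qquad
Q(u)=\frac{E(u)}{\|u\|_{L^p(\p M)}^2}.
$$
The Sobolev quotient $Q(M,\p M)$ is the infimum of $Q(u)$ over all $u\in C^1(M)$ that do not vanish identically on $\p M$. It depends only on the conformal class of $g$.

\medskip\noindent
\textbf{Convention.} Throughout, $(M,g)$ is smooth, compact and connected. As in \cite{almaraz}, we assume that $Q(M,\p M)>-\infty$.
\medskip

Minimizers are obtained from the following criterion (\cite[Proposition 2.1]{escobar92}).

\begin{theorem}[J. Escobar]\label{thm:escobar}
If $Q(M,\p M)<Q(B^n,\p B)$, then $Q(M,\p M)$ is attained by a smooth positive solution of \eqref{eq:u}.
\end{theorem}

Escobar (\cite{escobar92}) and Marques (\cite{marques05}, \cite{marques07}) verified the strict inequality in many cases. In particular, Marques did so when $n\geq 9$, the boundary is umbilic and the Weyl tensor $W$ of $M$ is nonzero at a boundary point. Our purpose is to give a simple proof of the corresponding result in the three dimensions below, which is the main theorem of \cite{almaraz}.

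\begin{theorem}[S. Almaraz]\label{thm:main}
Let $n\in\{6,7,8\}$. If $\p M$ is umbilic and $W(x_0)\neq0$ at some $x_0\in\p M$, then $Q(M,\p M)<Q(B^n,\p B)$. Consequently, \eqref{eq:u} has a minimizing solution.
\end{theorem}

The earlier proofs start from the standard bubble
\begin{equation}\label{def:U}
\Ue(x)=\e^{\frac{n-2}{2}}|x+\e e_n|^{2-n},\qquad x_n\geq0,
\end{equation}
written in the conformal Fermi coordinates of \cite{marques05}, and add a correction term to it. Almaraz uses an explicit correction, together with the fourth-order expansion of the metric and a list of identities among its coefficients. Chen (\cite{chen}) proves a more general theorem for all $n\geq6$. She obtains the correction by solving an elliptic system, following Brendle (\cite{brendle}) and Brendle and Chen (\cite{brendle-chen}). Corrected bubbles at umbilic points are also studied in \cite{ghimenti-micheletti} and \cite{ms2}. For a topological approach, which produces solutions that need not be minimizers, see \cite{mayer-ndiaye}.

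Our observation is that \emph{no correction is needed for $n=6,7,8$ if \eqref{def:U} is written in geodesic normal coordinates}. We make the boundary totally geodesic, arrange that the Ricci tensor vanishes at $x_0$, take normal coordinates and rescale the metric to have determinant one. The resulting test function on $M$ differs from the uncorrected one considered in \cite{marques05} and \cite{almaraz}. The part of its energy that is linear in the logarithm of the metric is a divergence, and it cancels against the mean curvature term and the denominator of $Q$. Two integrals remain, both quadratic in $W(x_0)$. The one with the favorable sign diverges for $n=6$, and three integrations by parts show that it is the larger one for $n=7,8$.

Several ingredients are borrowed. Removing the Ricci tensor at a point and testing with a truncated bubble is Aubin's method (\cite{aubin}). Normal coordinates at boundary points were used for the minimal boundary problem in \cite{escobarJDG} and \cite{disconzi-khuri}. Writing the metric as the exponential of a trace-free matrix and recognizing the linear terms as a divergence comes from \cite{brendle}. For the bubble \eqref{def:U} this was done in \cite{chen}; see also \cite{ms1}. We prove what we need of these ideas. Apart from textbook Riemannian geometry, we quote only Theorem \ref{thm:escobar} and the value \eqref{eq:QB} of $Q(B^n,\p B)$.

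Section 2 sets up the coordinates, and Section 3 contains the proof of Theorem \ref{thm:main}. The integrations by parts are in the Appendix.

\medskip\noindent
\textbf{Notations.} Repeated indices are summed, with $1\leq i,j,k,l\leq n-1$ and $1\leq a,b,c,d\leq n$. The curvature tensor of the unit sphere is $R_{abcd}=g_{ac}g_{bd}-g_{ad}g_{bc}$, and $R_{ab}$ is the Ricci tensor. Points of $\Rn=\{x_n\geq0\}$ are written $x=(\bar x,x_n)$, and $e_1,\dots,e_n$ is the standard basis. We set $B_r^+=\{x\in\Rn:|x|<r\}$ and $\p'B_r^+=B_r^+\cap\{x_n=0\}$. Gradients, divergences and norms without a subscript $g$ are Euclidean. For matrices, $|T|^2=\sum T_{ij}^2$ and $|\p H|^2=\sum(\p_cH_{ab})^2$.

\section{Expansions for the metric in normal coordinates}

Fix $x_0\in\p M$. By normal coordinates at $x_0$ we mean geodesic normal coordinates for a smooth extension of $g$ across $\p M$, chosen so that $\p_n=\eta$ at $x_0$.

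\begin{lemma}\label{lem:normal}
Let $\p M$ be totally geodesic near $x_0$. Then, in normal coordinates near $x_0$, we have $M=\{x_n\geq0\}$, $g_{in}=0$ on $\{x_n=0\}$ and $R_{ijkn}(x_0)=0$.
\end{lemma}

\begin{proof}
Geodesics of $\p M$ are geodesics of $M$, which gives the first claim. By the Codazzi equation, $R(X,Y,Z,\eta)=0$ for $X,Y,Z$ tangent to $\p M$, which gives the third. Along the boundary geodesic $\gamma(t)=(t\bar x,0)$, the field $\eta$ is parallel and $R(\eta,\gamma')\gamma'$ is a multiple of $\eta$, again by the Codazzi equation. The Jacobi field $t\p_n$ has initial value $0$ and initial derivative $\eta$, so it remains a multiple of $\eta$. This is the second claim.
\end{proof}

\begin{proposition}\label{prop:coord}
Let $\p M$ be umbilic. After a conformal change of $g$, there are coordinates centered at $x_0$, defined on a half-ball $B^+_{2\delta}$, in which $(g^{ab})=\exp A$ for a smooth symmetric matrix $A(x)$ with
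$$
\tr A=0,\qquad A_{in}=0\ \text{ on }\{x_n=0\},\qquad A=H+O(|x|^3).
$$
Here $H_{ab}(x)=\frac13W_{acbd}(x_0)x_cx_d$. Moreover, $W_{ijkn}(x_0)=0$.
\end{proposition}

\begin{proof}
Umbilicity is conformally invariant, and the mean curvature of $e^{2f}g$ is $e^{-f}(h_g-\p f/\p\eta)$. We may therefore assume that $\p M$ is totally geodesic.

Next, choose $f\in C^\infty(M)$ given near $x_0$, in normal coordinates, by
$$
f=\frac{1}{2(n-2)}\left(R_{ab}(x_0)-\frac{R_g(x_0)}{2(n-1)}\delta_{ab}\right)x_ax_b.
$$
By Lemma \ref{lem:normal}, $R_{in}(x_0)=0$ and $\eta$ is a multiple of $\p_n$. Hence $\p f/\p\eta=0$ near $x_0$, and there the boundary is totally geodesic for $e^{2f}g$ as well. The Ricci tensor of $e^{2f}g$ at $x_0$ is $R_{ab}-(n-2)\p_a\p_bf-(\Delta f)\delta_{ab}=0$.

Replace $g$ by $e^{2f}g$ and take normal coordinates for this metric. Its curvature tensor at $x_0$ equals $W(x_0)$, so
$$
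g^{ab}=\delta_{ab}+H_{ab}+O(|x|^3),\qquad \det g=1+O(|x|^3).
$$
Lemma \ref{lem:normal} gives $W_{ijkn}(x_0)=0$ and shows that $(g^{ab})$ is block diagonal on $\{x_n=0\}$.

Finally, keep these coordinates and multiply $g$ by a smooth positive function equal to $(\det g)^{-1/n}$ near $x_0$. The properties just listed persist, and now $\det g=1$ near $x_0$. Take $A=\log(g^{ab})$.
\end{proof}

From now on we use this metric and these coordinates, and all components of $W$ are taken at $x_0$. We have $dv_g=dx$ and
\begin{equation}\label{eq:g}
g^{ab}=\delta_{ab}+A_{ab}+\tfrac12(H^2)_{ab}+O(|x|^5).
\end{equation}
The remainder is smooth, so this expansion can be differentiated.

Since $W$ has the symmetries of a curvature tensor and is trace-free,
\begin{equation}\label{eq:H}
H(x)x=0,\qquad \p_aH_{ab}=0.
\end{equation}
Also $H\not\equiv0$ if $W(x_0)\neq0$, because sectional curvatures determine a curvature tensor. Define
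$$
T_{ij}=\tfrac13W_{ninj},\qquad q(x)=T_{ij}x_ix_j.
$$
The matrix $T$ is symmetric and trace-free. Since $W_{ijkn}=0$,
$$
H_{nn}=q,\qquad H_{in}=-x_n(T\bar x)_i,\qquad H_{ij}=x_n^2T_{ij}+\tfrac13W_{ikjl}x_kx_l.
$$
It follows that
\begin{align}
|He_n|^2&=q^2+x_n^2|T\bar x|^2,\label{eq:Hen}\\
|\p H|^2&\geq|\nabla H_{nn}|^2+2\sum_i|\nabla H_{in}|^2+\sum_{i,j}(\p_nH_{ij})^2
=6\left(|T\bar x|^2+x_n^2|T|^2\right).\label{eq:dH}
\end{align}

\begin{lemma}\label{lem:curv}
The scalar curvature satisfies
\begin{equation}\label{eq:R}
R_g=-\p_a\p_bA_{ab}-\tfrac14|\p H|^2+O(|x|^3).
\end{equation}
On $\{x_n=0\}$,
\begin{equation}\label{eq:h}
d\sigma_g=e^{A_{nn}/2}d\bar x,\qquad
\frac{n-2}{2}h_g\,d\sigma_g=\left(-c_n\p_nA_{nn}+O(|x|^4)\right)d\bar x.
\end{equation}
\end{lemma}

\begin{proof}
From $\det g=1$ we get $\Gamma^a_{ab}=0$ and $g^{ab}\Gamma^c_{ab}=-\p_ag^{ac}$. Using also $\p_cg^{ab}=-\Gamma^a_{cd}g^{db}-\Gamma^b_{cd}g^{ad}$, we find
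$$
R_g=g^{ab}\left(\p_c\Gamma^c_{ab}-\Gamma^c_{ad}\Gamma^d_{bc}\right)
=-\p_a\p_bg^{ab}+g^{ab}\Gamma^c_{ad}\Gamma^d_{bc}.
$$
Now $\Gamma^c_{ad}=-\frac12(\p_aH_{cd}+\p_dH_{ac}-\p_cH_{ad})+O(|x|^2)$, so
$$
g^{ab}\Gamma^c_{ad}\Gamma^d_{bc}=-\tfrac14|\p H|^2+\tfrac12\p_dH_{ac}\,\p_cH_{ad}+O(|x|^3).
$$
By \eqref{eq:g} and \eqref{eq:H},
$$
-\p_a\p_bg^{ab}=-\p_a\p_bA_{ab}-\tfrac12\p_dH_{ac}\,\p_cH_{ad}+O(|x|^3).
$$
Adding the last two equations gives \eqref{eq:R}.

On $\{x_n=0\}$ the metric is block diagonal with determinant one, so $\det(g_{ij})=g^{nn}=e^{A_{nn}}$. The unit field $\eta^a=g^{an}/\sqrt{g^{nn}}$ extends the inward normal, and its components $\eta^i$ vanish on the boundary. There we have $(n-1)h_g=-\dv_g\eta=-\p_n\sqrt{g^{nn}}$, that is,
$$
\frac{n-2}{2}h_g\,d\sigma_g=-c_n\p_ng^{nn}\,d\bar x.
$$
By \eqref{eq:Hen}, $(H^2)_{nn}$ is even in $x_n$. Thus \eqref{eq:g} gives $\p_ng^{nn}=\p_nA_{nn}+O(|x|^4)$ on $\{x_n=0\}$.
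\end{proof}

\section{Estimating the quotient of the standard bubble}

In this section we assume the hypotheses of Theorem \ref{thm:main}. By conformal invariance we may work with the metric and coordinates of Proposition \ref{prop:coord}.

The function $\Ue$ is harmonic and satisfies $\Ue\p_n\Ue=-(n-2)\Ue^p$ on $\p\Rn$. Hence
$$
\int_{\Rn}|\nabla\Ue|^2dx=(n-2)\Lambda,\qquad\text{where}\quad\Lambda=\int_{\p\Rn}\Ue^p\,d\bar x
$$
does not depend on $\e$. By the sharp trace inequality of Escobar (\cite{escobar88}) and Beckner (\cite{beckner}),
\begin{equation}\label{eq:QB}
Q(B^n,\p B)=(n-2)\Lambda^{\frac1{n-1}}.
\end{equation}
Differentiating \eqref{def:U}, we also find
\begin{equation}\label{eq:hess}
\p_a\Ue\,\p_b\Ue=c_n\p_a\p_b(\Ue^2)+\frac{|\nabla\Ue|^2}{2(n-1)}\delta_{ab}.
\end{equation}

Fix a smooth function $\chi\geq0$ with compact support in $B^+_{2\delta}$ and $\chi=1$ on $\B$. The test function is
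$$
\psi=\chi\Ue.
$$
We keep $\delta$ fixed and let $\e\to0$. All implied constants are independent of $\e$. Errors are measured by
\begin{equation}\label{def:rho}
\rho=\e^{n-2}\int_0^\delta(\e+r)^{6-n}dr=
\begin{cases}
O(\e^4)&\text{if }n=6,\\
o(\e^4)&\text{if }n=7,8.
\end{cases}
\end{equation}
Since $\Ue^2\leq C\e^{n-2}(\e+|x|)^{4-2n}$, we have
\begin{equation}\label{eq:errors}
\e^{n-2}+\int_{\B}|x|^3\Ue^2\,dx+\int_{\p'\B}|x|^4\Ue^2\,d\bar x=O(\rho).
\end{equation}
Finally, write $U=U_1$ and define
$$
\beta=\frac12\int_{\p'\B}A_{nn}\Ue^p\,d\bar x,\qquad
J(r)=\int_{B_r^+}\left(\frac12|H\nabla U|^2-\frac{c_n}{4}|\p H|^2U^2\right)dx.
$$

\subsection{The energy and the boundary norm of $\psi$}

\begin{lemma}\label{lem:energy}
The energy of $\psi$ is
$$
E(\psi)=(n-2)\Lambda+\frac{(n-2)^2}{n-1}\beta+\e^4J(\delta/\e)+O(\rho).
$$
\end{lemma}

\begin{proof}
Outside $\B$ both $\psi^2$ and $|\nabla\psi|^2$ are $O(\e^{n-2})$, so this region contributes $O(\rho)$ to $E(\psi)$. In $\B$, we use \eqref{eq:g}, \eqref{eq:R} and $|x||\nabla\Ue|\leq(n-2)\Ue$ to write
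\begin{align*}
|\nabla_g\Ue|^2+c_nR_g\Ue^2=|\nabla\Ue|^2
&+\Big(A_{ab}\p_a\Ue\p_b\Ue-c_n\Ue^2\p_a\p_bA_{ab}\Big)\\
&+\Big(\frac12|H\nabla\Ue|^2-\frac{c_n}4|\p H|^2\Ue^2\Big)+O(|x|^3\Ue^2).
\end{align*}
On the right, the first term integrates to $(n-2)\Lambda+O(\e^{n-2})$ and the last to $O(\rho)$. By scaling, the second bracket integrates to $\e^4J(\delta/\e)$.

Because $\tr A=0$, identity \eqref{eq:hess} shows that the first bracket equals
$$
c_n\p_a\left(A_{ab}\p_b(\Ue^2)-\Ue^2\p_bA_{ab}\right).
$$
We apply the divergence theorem. The flux through the hemisphere $|x|=\delta$ is $O(\e^{n-2})$. On $\p'\B$ we have $A_{in}=0$, hence $\p_iA_{in}=0$, and the outward flux there is
$$
c_n\int_{\p'\B}\left(-A_{nn}\p_n(\Ue^2)+\Ue^2\p_nA_{nn}\right)d\bar x
=\frac{(n-2)^2}{n-1}\beta+c_n\int_{\p'\B}\Ue^2\p_nA_{nn}\,d\bar x.
$$
By \eqref{eq:h} and \eqref{eq:errors}, the last term cancels the mean curvature term of $E(\psi)$ up to $O(\rho)$.
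\end{proof}

\begin{lemma}\label{lem:norm}
The boundary norm of $\psi$ satisfies
$$
Q(B^n,\p B)\,\|\psi\|^2_{L^p(\p M)}\geq(n-2)\Lambda+\frac{(n-2)^2}{n-1}\beta+O(\rho).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:h} and the inequality $e^t\geq1+t$,
$$
\int_{\p M}\psi^pd\sigma_g\geq\int_{\p'\B}\left(1+\tfrac12A_{nn}\right)\Ue^p\,d\bar x=\Lambda+\beta+O(\e^{n-1}).
$$
We have $A_{nn}=q+O(|x|^3)$, and $q$ has mean zero on each sphere $|\bar x|=r$ because $\tr T=0$. Therefore
$$
|\beta|\leq C\e^3\int_{\R^{n-1}}\frac{|\bar x|^3\,d\bar x}{(1+|\bar x|^2)^{n-1}}=O(\e^3).
$$
In particular $\beta^2=O(\e^{n-2})=O(\rho)$. Taylor's formula now gives
$$
\left(\int_{\p M}\psi^pd\sigma_g\right)^{\frac{n-2}{n-1}}\geq\Lambda^{-\frac1{n-1}}\left(\Lambda+\frac{n-2}{n-1}\beta\right)+O(\rho),
$$
and we conclude by \eqref{eq:QB}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
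Lemmas \ref{lem:energy} and \ref{lem:norm} give
\begin{equation}\label{eq:final}
E(\psi)-Q(B^n,\p B)\,\|\psi\|^2_{L^p(\p M)}\leq\e^4J(\delta/\e)+O(\rho).
\end{equation}
We claim that the right hand side is negative for small $\e$. Put $z=x+e_n$, so that $U=|z|^{2-n}$ and $\nabla U=-(n-2)|z|^{-n}z$. By \eqref{eq:H} we have $Hz=He_n$. Using \eqref{eq:Hen}, we see that $J(r)\to I_1-I_2$ as $r\to\infty$, where
$$
I_1=\frac{(n-2)^2}{2}\int_{\Rn}\frac{q^2+x_n^2|T\bar x|^2}{|z|^{2n}}\,dx<\infty,
\qquad
I_2=\frac{c_n}{4}\int_{\Rn}|\p H|^2U^2dx.
$$
Since $W(x_0)\neq0$, the function $|\p H|^2$ is a nonzero, nonnegative quadratic form in $x$. Thus $I_2\in(0,\infty]$.

\medskip\noindent
\underline{The case $n=6$.} Here $U^2\geq(1+|x|)^{-8}$, so $I_2=\infty$ and $J(\delta/\e)\to-\infty$. As $\rho=O(\e^4)$, the claim follows.

\medskip\noindent
\underline{The case $n=7,8$.} Here $\rho=o(\e^4)$, so it suffices to show that $I_1<I_2$. If $T=0$, then $I_1=0<I_2$. If $T\neq0$, the two parts of Lemma \ref{lem:int} give
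$$
I_1<\frac{3c_n}{2}|T|^2\int_{\Rn}U^2dx\leq\frac{3c_n}{2}|T|^2\int_{\Rn}(x_1^2+x_n^2)U^2dx.
$$
Since $U$ is radial in $\bar x$, the last expression equals
$$
\frac{c_n}{4}\int_{\Rn}6\left(|T\bar x|^2+x_n^2|T|^2\right)U^2dx,
$$
which is at most $I_2$ by \eqref{eq:dH}. This proves the claim.

\medskip
By \eqref{eq:final}, we have $Q(M,\p M)\leq Q(\psi)<Q(B^n,\p B)$ for small $\e$. Theorem \ref{thm:escobar} then provides a minimizing solution of \eqref{eq:u}.
\end{proof}

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A-\arabic{theorem}}
\setcounter{theorem}{0}
\section*{Appendix}

It remains to prove the two Euclidean inequalities used above. As before, $z=x+e_n$ and $U=|z|^{2-n}$. Integrals without a domain are over $\Rn$.

\begin{lemma}\label{lem:int}
Let $n\in\{7,8\}$, let $T\neq0$ be a symmetric trace-free matrix of size $n-1$, and let $q=T_{ij}x_ix_j$. Then

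\medskip\noindent
(a) $\displaystyle\int\frac{q^2+x_n^2|T\bar x|^2}{|z|^{2n}}<\frac{3|T|^2}{4(n-1)(n-2)}\int U^2$;

\medskip\noindent
(b) $\displaystyle\int U^2\leq\int(x_1^2+x_n^2)U^2$.
\end{lemma}

\begin{proof}
Let $V$ be a polynomial vector field of degree at most $3$ with $V_n=0$ on $\p\Rn$, and let $m\geq n-2$. The flux of $|z|^{-2m}V$ through the hemisphere $|x|=r$ is $O(r^{6-n})$, which tends to zero. Hence
\begin{equation}\label{eq:parts}
2m\int\frac{V\cdot z}{|z|^{2m+2}}=\int\frac{\dv V}{|z|^{2m}}.
\end{equation}

(a) We regard $T\bar x$ and $T^2\bar x$ as vectors in $\R^{n-1}\times\{0\}$. First take $m=n-1$ and $V=q\,T\bar x+x_n|T\bar x|^2e_n$, for which $\dv V=3|T\bar x|^2$. Then take $m=n-2$ and $V=T^2\bar x$, for which $\dv V=|T|^2$. These two cases of \eqref{eq:parts} give
$$
\int\frac{q^2+x_n(1+x_n)|T\bar x|^2}{|z|^{2n}}
=\frac{3}{2(n-1)}\int\frac{|T\bar x|^2}{|z|^{2n-2}}
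=\frac{3|T|^2}{4(n-1)(n-2)}\int U^2.
$$
This implies (a), because $T\neq0$ and $x_n^2<x_n(1+x_n)$ for $x_n>0$.

(b) Take $m=n-2$ and $V=x_1x_n\left(x_1e_n-(1+x_n)e_1\right)$. Then $V\cdot z=0$, so \eqref{eq:parts} reads $\int x_1^2U^2=\int x_n(1+x_n)U^2$. By scaling, $\int_{\R^{n-1}}U(\bar x,t)^2d\bar x=\kappa(1+t)^{3-n}$ for a constant $\kappa>0$. Therefore
\begin{align*}
\int(x_1^2+x_n^2-1)U^2&=\int(2x_n-1)(1+x_n)U^2\\
&=\kappa\int_1^\infty(2s-3)s^{4-n}ds=\frac{\kappa\,(8-n)}{(n-5)(n-6)}\geq0.\qedhere
\end{align*}
\end{proof}

\end{document}
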